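\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\res}{\upharpoonright}
\newcommand{\sect}[1]{\bigskip\stepcounter{section}%
\addcontentsline{toc}{section}{\thesection. #1}%
\textbf{\S \thesection. #1}\par\bigskip}

\begin{document}

\title{Indescribability and the Higher Baumgartner Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}


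\thanks{2020 \emph{Mathematics Subject Classification:} Primary 03E35, 03E55; Secondary 03E05, 03E45.}

\thanks{\emph{Key words and phrases.} Baumgartner's axiom, square principles, indescribable cardinals, side conditions.}

\begin{abstract}
Moore and Todor\v cevi\'c reduced the consistency of the statement that all $\omega_2$-dense sets of reals are isomorphic to the consistency of a combinatorial principle $(**)$. We show that $(**)$ requires large cardinals, and that a weakly compact cardinal is not enough: $(**)$ implies that $\omega_2$ is $\Pi^1_n$-indescribable in $L$ for every $n$. The same conclusion follows from $\MA_{\omega_2}$ together with the isomorphism statement itself. Using side conditions, we also show that a weakly compact cardinal is exactly what is needed for a model of $\MA_{\omega_2}$ in which each pair of $\omega_2$-dense sets can be made isomorphic without collapsing cardinals.
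\end{abstract}

\maketitle

\tableofcontents

\begin{center}
\textbf{Introduction}
\end{center}

\bigskip

Let $\mu$ be an uncountable cardinal. A set of reals is \emph{$\mu$-dense} if it meets every nonempty open interval in exactly $\mu$ points. Baumgartner's axiom $\BA(\mu)$ asserts that any two $\mu$-dense sets are order isomorphic. Baumgartner \cite{baumgartner} proved the consistency of $\BA(\omega_1)$ without large cardinals. In \cite{baumgartner2} he asked about $\BA(\omega_2)$, which is now called the \emph{higher Baumgartner axiom}.

Moore and Todor\v cevi\'c \cite{MT} reduced this question to the consistency of the following principle.
\begin{itemize}
\item[$(**)$] For every family $\mathcal F$ of at most $\omega_2$ injections from $\omega_2$ to $\omega_2$ there is an injection $h : \omega_2 \to \omega_2$ with the following property. For each $f \in \mathcal F$ there is a countable set $D$ such that $f(\alpha) \ne h(\alpha)$ and $f(h(\alpha)) \ne h(\beta)$ for all distinct $\alpha, \beta \in \omega_2 \setminus D$.
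\end{itemize}
They proved that if $(**)$ holds, $2^\omega \le \omega_2$, and $2^{\omega_2} = \omega_3$, then some c.c.c.\ extension satisfies $\MA_{\omega_2}$ and $\BA(\omega_2)$. They also found a model containing an $\omega_2$-dense set $X$ which does not embed into $-X$ in any outer model with the same $\omega_2$; see also \cite{MSS}.

A positive answer to Baumgartner's question was announced by Neeman (see \cite{larson}), but the recent article of Krueger \cite{krueger} reports that the consistency of $(**)$ is unresolved. Krueger shows that $(**)$ is the conjunction of two statements, each of which is consistent relative to ZFC alone. This leaves open the problem of whether large cardinals are needed at all, and we know of no earlier lower bound. In this paper we show that they are needed.

\begin{thmA}
If $(**)$ holds, then $\Box(\omega_2)$ fails and $\omega_2$ is $\Pi^1_n$-indescribable in $L$ for every $n < \omega$.
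\end{thmA}

So the consistency of $(**)$ cannot be derived from that of a weakly compact cardinal. Nor can the difficulty be avoided by reaching the conclusion of Moore and Todor\v cevi\'c along another route. Recall that $\MA_\mu$ implies $\mathfrak p > \mu$.

\begin{thmB}
Let $\mu$ be the successor of an uncountable cardinal. If $\mathfrak p > \mu$ and $\BA(\mu)$ holds, then $\Box(\mu)$ fails and $\mu$ is $\Pi^1_n$-indescribable in $L$ for every $n < \omega$.
\end{thmB}

The strength beyond weak compactness comes from having to deal with one pair of sets after another. For a single pair we find the exact answer.

\begin{thmC}
The following are equiconsistent.
\begin{enumerate}
\item There is a weakly compact cardinal.
\item $\MA_{\omega_2}$ holds, and any two $\omega_2$-dense sets are isomorphic in some generic extension with the same cardinals.
\item $\mathfrak p > \omega_2$, and every $\omega_2$-dense set $X$ embeds into $-X$ in some generic extension with the same $\omega_1$ and $\omega_2$.
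\end{enumerate}
\end{thmC}

We do not prove that $(**)$ is consistent, and we do not claim that the bound in Theorem A is optimal. We also leave open the strength of $\BA(\omega_2)$ when $\mathfrak p \le \omega_2$.

\bigskip

Our approach has some parallels with Mitchell's theorem on the approachability ideal \cite{mitchell}, as proved by Gilton and Krueger \cite{GK}. There a long sequence of clubs is added to a large cardinal by small conditions made of models, whose heights must respect prescribed sets of inaccessibles. A square sequence governs how the models intersect. The limit points of uncountable cofinality of each club stay regular in the part of the extension lying below them, and each further club uses one more level of the Mahlo hierarchy.

We too use square sequences and side conditions. In Part I we show that $(**)$ produces a \emph{free family} of pairs over any model $L[a]$, and that coherent sequences obstruct free families. In Part II we show that the clubs given by successive free families must have many points which stay regular in the model lying below them, and that each further club accounts for one more second order quantifier. In Part III we add one such object by a forcing with side conditions.

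Several ingredients are known. Section 2 is based on the walks of Todor\v cevi\'c \cite{todor}. Proposition 3.5 is a relativized form of Jensen's global square theorem \cite{jensen}; we include a proof, in the style of Silver machines and of Friedman and Koepke \cite{FK}, because we need this particular form. Indescribability in $L$ was derived from reflection principles by Magidor \cite{magidor} and by Jech and Shelah \cite{JS}. The set built in Lemma 1.6 is a relative of the increasing sets of \cite{AS}. Our use of weak compactness in Section 5 goes back to Laver and Shelah \cite{LS}, and the chain condition argument in Section 6 follows \cite{baumgartner}, \cite{ARS}, and \cite{MT}.

\bigskip

If $a$ is a set of ordinals, then $\lim(a)$ is the set of $\delta > 0$ with $\sup(a \cap \delta) = \delta$. We identify a finite tuple of sets of ordinals with a single set by interleaving, so that for a limit ordinal $\delta$ the restriction of the single set to $\delta$ codes the restrictions of its components. We use Bell's theorem \cite{bell} that $\mathfrak p > \mu$ is equivalent to $\MA_\mu$ for $\sigma$-centered posets.

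\part{Free families}

\sect{Free families of pairs}

In this section we isolate a common consequence of the hypotheses of Theorems A and B.

\begin{notation}
Throughout Parts I and II, $\nu$ is an uncountable cardinal and $\mu = \nu^+$. An inner model $W$ is \emph{correct} if $(\nu^+)^W = \mu$.
\end{notation}

\begin{definition}
A set $E \subseteq [\mu]^2$ is \emph{separated} if for all distinct $x, y \in E$, either $\max(x) < \min(y)$ or $\max(y) < \min(x)$. A set $Z \subseteq [\mu]^2$ is \emph{free over} an inner model $W$ if $Z$ is separated, $|Z| = \mu$, and $Z \cap E$ is countable for every separated $E \in W$.
\end{definition}

A separated set $Z$ can be recovered from $\bigcup Z$ by pairing off consecutive elements. So we treat $Z$ as a set of ordinals when convenient, and write $\lim(Z)$ for $\lim(\bigcup Z)$.

\begin{definition}
Let $\mathsf F(\mu)$ be the statement that for every $a \subseteq \mu$ there is a family which is free over $L[a]$.
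\end{definition}

\begin{lemma}
Let $a \subseteq \mu$, and let $\mathcal E_a$ be the collection of separated sets in $L[a]$ which are bounded in $\mu$. Then $|\mathcal E_a| = \mu$. If $Z$ is separated, $|Z| = \mu$, and $Z$ meets each member of $\mathcal E_a$ in a countable set, then $Z$ is free over $L[a]$.
\end{lemma}

\begin{proof}
By condensation, $\mathcal E_a \subseteq L_\mu[a]$. Since $\mu$ is regular and greater than $\omega_1$, any uncountable subset of $[\mu]^2$ has an uncountable bounded subset.
\end{proof}

\begin{proposition}
The principle $(**)$ implies $\mathsf F(\omega_2)$.
\end{proposition}

\begin{proof}
Let $a \subseteq \omega_2$. For $E \in \mathcal E_a$, let $f_E$ be the permutation of $\omega_2$ which exchanges the two members of each pair in $E$ and fixes all other ordinals. Apply $(**)$ to these functions to get $h$. Since $f_\emptyset$ is the identity, $h$ has only countably many fixed points. As $h$ is injective, we can choose by recursion a separated family $Z$ of $\omega_2$ many pairs of the form $\{ \alpha, h(\alpha) \}$. If such a pair is in $E$, then $f_E(\alpha) = h(\alpha)$. So $Z \cap E$ is countable, and Lemma 1.4 applies.
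\end{proof}

\begin{lemma}
Assume that $\mathfrak p > \mu$, and let $a \subseteq \mu$. Then there is a $\mu$-dense set $X$ such that the following holds in $V$, and in any generic extension in which $\nu$ is an uncountable cardinal and $\mu = \nu^+$: if $X$ embeds into $-X$, then there is a family which is free over $L[a]$.
\end{lemma}

\begin{proof}
Define a poset whose conditions are pairs $p = (I_p,c_p)$ satisfying:
\begin{enumerate}
\item $I_p$ assigns to finitely many ordinals in $\mu$ bounded open rational intervals with pairwise disjoint closures;
\item $c_p$ assigns natural numbers to finitely many pairs $(E,x)$, where $E \in \mathcal E_a$, $x \in E$, and $x \subseteq \dom(I_p)$;
\item if $c_p(E,\{\alpha < \beta\}) = c_p(E,\{\alpha' < \beta'\})$ and $I_p(\alpha) < I_p(\alpha')$, then $I_p(\beta) < I_p(\beta')$.
\end{enumerate}
Let $q \le p$ if $c_p \subseteq c_q$ and $I_q(\alpha) \subseteq I_p(\alpha)$ for all $\alpha \in \dom(I_p)$.

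We claim that this poset is $\sigma$-centered. Fix injections $\alpha \mapsto t_\alpha$ and $E \mapsto t_E$ from $\mu$ and $\mathcal E_a$ into $2^\omega$. Given $p$, let $n$ be least such that restriction to $n$ distinguishes the ordinals appearing in $p$, and also the families appearing in $p$. The \emph{shape} of $p$ consists of $n$ and the two maps
$$
t_\alpha \res n \mapsto I_p(\alpha), \qquad (t_E \res n, t_\alpha \res n, t_\beta \res n) \mapsto c_p(E,\{\alpha < \beta\}).
$$
There are countably many shapes.

Consider finitely many conditions with the same shape. Let $c_q$ be the union of their second components. For each interval $J$ in the shape, give the ordinals which any of these conditions sends to $J$ subintervals of $J$ with disjoint closures, arranged in the order of the ordinals. This defines $I_q$. To check (3), suppose that $x \ne x'$ are in $E$ and have the same color, and let $p$ be one of the given conditions which colors $(E,x)$. By the equality of shapes, $p$ gives this color to some $(E,x'')$, where the members of $x''$ have the same restrictions to $n$ as the corresponding members of $x'$. If $x'' \ne x$, then (3) for $x$ and $x'$ follows from (3) in $p$ for $x$ and $x''$. If $x'' = x$, then both comparisons in (3) are made according to the order of the ordinals, and they agree because $E$ is separated. This proves the claim.

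By meeting $\mu$ many dense sets, we obtain a filter in which the intervals assigned to each $\alpha < \mu$ shrink to a real $x_\alpha$, every pair $(E,x)$ is colored, and every rational interval contains $x_\alpha$ for unboundedly many $\alpha$. Then $X := \{ x_\alpha : \alpha < \mu \}$ is $\mu$-dense. For $E \in \mathcal E_a$, the map $x_{\min(y)} \mapsto x_{\max(y)}$ is increasing on each color class of pairs $y \in E$.

Suppose that in $V$, or in an extension as described, $h : X \to X$ is strictly decreasing. Then $h$ has at most one fixed point. Choose a separated family $Z$ of $\mu$ many pairs $\{ \alpha, \beta \}$ with $h(x_\alpha) = x_\beta$, where either $\alpha < \beta$ for all of them or $\beta < \alpha$ for all of them. In either case $x_{\min(y)} \mapsto x_{\max(y)}$ is decreasing on $Z$. So for $E \in \mathcal E_a$, the set $Z \cap E$ has at most one member of each color. By Lemma 1.4, $Z$ is free over $L[a]$.
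\end{proof}

\begin{corollary}
If $\mathfrak p > \mu$ and $\BA(\mu)$ holds, then $\mathsf F(\mu)$ holds.
\end{corollary}

\begin{proof}
Apply Lemma 1.6, and note that $-X$ is $\mu$-dense whenever $X$ is.
\end{proof}

\sect{Coherent sequences}

We now prove two facts about a family $Z$ which is free over a correct inner model $W$. The first is that $\lim(Z)$ is almost contained in every club of $W$. The second is that $W$ cannot have coherent sequences which cover a final segment of $\mu$ and have no threads.

A \emph{gap} of a set of ordinals $C$ is a nonempty interval $[\epsilon,\delta)$ disjoint from $C$ such that $\delta \in C$, and $\epsilon$ is either $0$ or the successor of a member of $C$. If $C$ is club in $t$ and $x \in [t]^2$, then either $x$ is contained in a gap of $C$, or $C$ meets $[\min(x),\max(x)]$. Hence for any separated $Z$:
\begin{itemize}
\item[$(\dagger)$] if no member of $Z$ above $\lambda$ is contained in a gap of $C$, then $\lim(Z) \cap (\lambda,t) \subseteq \lim(C)$.
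\end{itemize}

\begin{notation}
Given a correct inner model $W$, fix in $W$ a sequence of surjections $\pi_\delta : \nu \to [\delta]^2$ for $2 \le \delta < \mu$. If $\mathcal P \in W$ is a set of pairwise disjoint intervals of the form $[\epsilon,\delta)$ with $\delta < \mu$, and $i < \nu$, let
$$
E(\mathcal P,i) := \{ \pi_\delta(i) : [\epsilon,\delta) \in \mathcal P, \ \pi_\delta(i) \subseteq [\epsilon,\delta) \}.
$$
\end{notation}

Note that $E(\mathcal P,i)$ is separated and belongs to $W$.

\begin{lemma}
Suppose that $Z$ is free over a correct inner model $W$, and $C \in W$ is club in $\mu$. Then $C$ contains a final segment of $\lim(Z) \cap \mu$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of gaps of $C$. Each pair contained in a gap is in $E(\mathcal P,i)$ for some $i < \nu$. So at most $\nu$ members of $Z$ are contained in gaps, and $(\dagger)$ applies.
\end{proof}

\begin{definition}
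A \emph{coherent sequence} is a sequence $\langle C_\delta : \delta \in S \rangle$, where $S$ is a set of limit ordinals below $\mu$, each $C_\delta$ is club in $\delta$, and whenever $t \in \lim(C_\delta) \cap \delta$, then $t \in S$ and $C_t = C_\delta \cap t$. A \emph{thread} is an unbounded set $D \subseteq \mu$ such that $D \subseteq S$ and $t \in \lim(C_\delta)$ for all $t < \delta$ in $D$.
\end{definition}

Thus $\Box(\mu)$ says that there is a coherent sequence, defined on all limit ordinals below $\mu$, which has no thread.

\begin{lemma}
Let $\langle C_\delta : \delta \in S \rangle$ be a coherent sequence with no thread, and let $Z$ be a separated family of size $\mu$. Then for all but nonstationarily many $t \in S$, cofinally many gaps of $C_t$ contain a member of $Z$.
\end{lemma}

\begin{proof}
Suppose not. By Fodor's lemma there are $\lambda < \mu$ and a stationary set $S' \subseteq S$ such that for $t \in S'$, no member of $Z$ above $\lambda$ is contained in a gap of $C_t$. Let $D := \lim(Z) \cap (\lambda,\mu)$. Given $\delta < \delta'$ in $D$, choose $t \in S'$ above $\delta'$. By $(\dagger)$, both $\delta$ and $\delta'$ are limit points of $C_t$. So they are in $S$, and $\delta \in \lim(C_{\delta'})$. Hence $D$ is a thread, which is a contradiction.
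\end{proof}

\begin{proposition}
Let $W$ be a correct inner model. Suppose that $\langle C^0_\delta : \delta \in S^0 \rangle$ and $\langle C^1_\delta : \delta \in S^1 \rangle$ are coherent sequences in $W$ which have no threads in $V$, and that $S^0 \cup S^1$ contains every limit ordinal in $(\nu,\mu)$. Then no family is free over $W$.
\end{proposition}

\begin{proof}
Working in $W$, choose sets $C_\gamma$ for $0 < \gamma < \mu$. Let $C_{\gamma+1} := \{ \gamma \}$. For limit $\gamma > \nu$ let $C_\gamma$ be one of $C^0_\gamma$ and $C^1_\gamma$, and for limit $\gamma \le \nu$ let it be any club in $\gamma$. Let $\mathcal P(\gamma,0)$ be the set of gaps of $C_\gamma$. Let $\mathcal P(\gamma,m+1)$ be the set of $J$ such that for some gap $[\epsilon,\delta)$ of $C_\gamma$,
$$
J \in \mathcal P(\delta,m) \ \textrm{and} \ J \subseteq [\epsilon,\delta).
$$
By induction, each $\mathcal P(\gamma,m)$ is a set of pairwise disjoint intervals which belongs to $W$.

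\bigskip

\emph{Claim:} If $\nu < t \le \gamma$ and $t$ is a limit ordinal, then there are $m < \omega$ and $l < 2$ such that $t \in S^l$ and all sufficiently high gaps of $C^l_t$ are in $\mathcal P(\gamma,m)$.

We use induction on $\gamma$. If $t = \gamma$ or $t \in \lim(C_\gamma)$, then $C_\gamma \cap t = C^l_t$ for some $l$, and $m = 0$ works. Otherwise $C_\gamma$ has a gap $[\epsilon,\delta)$ with $\epsilon < t \le \delta$. Let $m$ and $l$ work for $\delta$. Then $m+1$ and $l$ work for $\gamma$. This proves the claim.

\bigskip

Let $Z$ be a separated family of size $\mu$. Choose $\chi \in \{ \omega, \omega_1 \}$ different from $\cf(\nu)$. By Lemma 2.4 there are $\mu$ many $t > \nu$ of cofinality $\chi$ such that for each $l$ with $t \in S^l$, cofinally many gaps of $C^l_t$ contain a member of $Z$. Since $\chi \ne \cf(\nu)$, for each such $t$ there is an infinite $j < \nu$ such that for each such $l$, cofinally many gaps $[\epsilon,\delta)$ of $C^l_t$ contain a member of $Z$ of the form $\pi_\delta(i)$ with $i < j$. Fix $j$ which works for $\mu$ many $t$.

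Let $\theta := |j|^+$, so that $\omega_1 \le \theta \le \nu$. Choose such ordinals $t_\xi$ for $\xi < \theta$ with $\sup_{\zeta < \xi} t_\zeta < t_\xi$, and fix $\gamma < \mu$ above all of them. By the claim, for each $\xi$ there are $m_\xi < \omega$, $i_\xi < j$, and a pair
$$
x_\xi \in Z \cap E(\mathcal P(\gamma,m_\xi),i_\xi)
$$
lying between $\sup_{\zeta < \xi} t_\zeta$ and $t_\xi$. These pairs are distinct, and $\theta$ many of them have the same $m_\xi$ and $i_\xi$. So $Z$ is not free over $W$.
\end{proof}

\begin{corollary}
If $\mathsf F(\mu)$ holds, then $\Box(\mu)$ fails.
\end{corollary}

\begin{proof}
Given a $\Box(\mu)$-sequence, choose $a \subseteq \mu$ such that $L[a]$ is correct and contains it. Apply Proposition 2.5 with this sequence in both roles.
\end{proof}

\part{The lower bound}

\sect{Coherent sequences in $L[a]$}

The goal of this section is Proposition 3.7, which turns a free family into a reflection property. We construct two coherent sequences in $L[a]$. The first covers the ordinals $\delta$ which are singular in $L[a \cap \delta]$, and the second covers the remaining ordinals at which reflection fails.

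We consider formulas built with $\neg$, $\wedge$, and $\exists$ in the language with $\in$ and one unary predicate. Enumerate them as $\phi_m(v_0,\ldots,v_{n_m})$ for $m < \omega$, with $n_0 = 0$. Arrange that if $\exists v \, \psi$ is a subformula of $\phi_m$, then $\psi$, with its variables renamed so that $v$ becomes $v_0$, is $\phi_k$ for some $k < m$.

\begin{notation}
A \emph{term of level $\beta$} is a tuple $u = (\beta,m,u_1,\ldots,u_{n_m})$, where each $u_i$ is a term of level less than $\beta$. Terms are well-ordered lexicographically. The finite set of levels occurring in $u$ is denoted by $\supp(u)$. For a set of ordinals $b$, the \emph{value} of $u$ is
$$
I^b(u) := \{ y \in L_\beta[b] : L_\beta[b] \models \phi_m(y,I^b(u_1),\ldots,I^b(u_{n_m})) \},
$$
where the predicate is interpreted by $b$. Let $w^b(u)$ be the least term whose value is a member of $I^b(u)$, or $u$ itself if $I^b(u)$ is empty.

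For a term $s$ and a set of ordinals $Y$, let $h^b_s(Y)$ be the least set $H \supseteq Y$ such that $\supp(w^b(u)) \subseteq H$ whenever $u < s$ and $\supp(u) \subseteq H$.
\end{notation}

Observe that $L_\beta[b]$ is the set of values of terms of level less than $\beta$. An ordinal $\xi$ is \emph{active for $s$} if $(\xi,0) < s$. An ordinal which is not active for $s$ does not occur in any term below $s$, so adding it to $Y$ adds nothing else to $h^b_s(Y)$.

Let $H$ be a set of ordinals and $\pi : H \to \ot(H)$ its collapse. Then $\pi$ acts on the terms supported in $H$, and maps them in an order preserving way onto the terms of level less than $\ot(H)$. For any term $r$, let $\bar r$ be the least term which is not of the form $\pi(u)$ with $u < r$ and $\supp(u) \subseteq H$. Note that $\bar r \le r$.

\begin{lemma}
Suppose that $H = h^b_s(H)$, and let $\bar b := \pi[b \cap H]$. Then $\pi(w^b(u)) = w^{\bar b}(\pi(u))$ for all $u < s$ supported in $H$. Hence for all $r \le s$ and $Y \subseteq H$,
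$$
\pi[h^b_r(Y)] = h^{\bar b}_{\bar r}(\pi[Y]).
$$
\end{lemma}

\begin{proof}
Say that a formula $\psi$ is \emph{preserved at $\beta \in H$} if for all terms $u_1,\ldots,u_k$ of level less than $\beta$ which are supported in $H$,
$$
L_\beta[b] \models \psi(I^b(u_1),\ldots) \iff L_{\pi(\beta)}[\bar b] \models \psi(I^{\bar b}(\pi(u_1)),\ldots).
$$
Let $s = (\beta_0,m_0,\ldots)$. We prove by induction on $\beta \in H$ that all formulas are preserved at $\beta$ if $\beta < \beta_0$, and that the subformulas of $\phi_0,\ldots,\phi_{m_0}$ are preserved if $\beta = \beta_0$.

Consider an atomic formula, and let $\beta' < \beta$ be the largest level of the terms involved. Each of their values is a subset of $L_{\beta'}[b]$ defined from values of terms of level less than $\beta'$ supported in $H$. So equality and membership between these values are expressed by formulas over $L_{\beta'}[b]$. Such a value is in $b$ iff either it equals a member of $b \cap L_{\beta'}[b]$, or it is the set of all ordinals of $L_{\beta'}[b]$ and $\beta' \in b$. The same formulas work on the other side. They are preserved at $\beta'$ by the inductive hypothesis, and $\beta' \in b$ iff $\pi(\beta') \in \bar b$.

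The connectives are immediate. Consider a subformula $\exists v \, \psi$. By the choice of the enumeration, $\psi$ with the given parameters determines a term $u < s$ of level $\beta$ supported in $H$. If there is a witness in $L_\beta[b]$, then $w^b(u)$ names one and is supported in $H$. Conversely, every member of $L_{\pi(\beta)}[\bar b]$ is named by a term in the range of $\pi$. This completes the induction.

It follows that if $u < s$ and $v$ are supported in $H$, and $v$ has smaller level than $u$, then $I^b(v) \in I^b(u)$ iff $I^{\bar b}(\pi(v)) \in I^{\bar b}(\pi(u))$. Since $w^b(u)$ is supported in $H$ and $\pi$ preserves the order of terms, $\pi(w^b(u)) = w^{\bar b}(\pi(u))$.
\end{proof}

For distinct finite sets of ordinals, let $p \prec q$ if $\max(p \triangle q) \in q$. This is a well-ordering; see \cite[Lemma 12.1]{GK}.

\begin{notation}
Fix $a \subseteq \mu$. For a limit ordinal $\delta < \mu$, a term $s$, and a finite set of ordinals $p$, let
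$$
K(\delta,s,p) := \{ t < \delta : h^{a \cap \delta}_s(t \cup p) \cap \delta = t \}.
$$
Say that $(s,p)$ \emph{bounds} $\delta$ if this set is bounded in $\delta$. Let $S$ be the set of $\delta$ which are bounded by some pair. For $\delta \in S$, let $(s_\delta,p_\delta)$ be the least such pair, minimizing $s$ first and then $p$, and let $\epsilon_\delta := \sup K(\delta,s_\delta,p_\delta)$.
\end{notation}

The set $K(\delta,s,p)$ is closed in $\delta$, and it shrinks as $s$ increases. We omit the superscript on $h$ when it is clear from the context.

\begin{lemma}
If $\delta < \mu$ is a limit ordinal which is singular in $L[a \cap \delta]$, then $\delta \in S$. For any $\delta \in S$, letting $s := s_\delta$ and $p := p_\delta$:
\begin{enumerate}
\item if $q$ is finite and $p \subseteq h_s(\delta \cup q)$, then $(s,q)$ bounds $\delta$;
\item every member of $p$ is at least $\delta$ and is active for $s$;
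\item $s$ is a limit point in the ordering of terms;
\item $h_s(\delta \cup p)$ contains every ordinal which is active for $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b := a \cap \delta$. Suppose that $f : \gamma \to \delta$ is cofinal, $\gamma < \delta$, and $f = I^b(v)$. Fix $\beta$ above $\delta$ and the level of $v$. Each $\xi < \gamma$ is the value of a term with support $\{ \xi \}$. So $\{ f(\xi) \}$ is the value of a term $u$ of level $\beta$ supported in $\supp(v) \cup \{ \beta, \xi \}$, and $w^b(u)$ has level $f(\xi)$. Hence $((\beta+1,0),\supp(v) \cup \{ \beta \})$ bounds $\delta$.

(1) For all large enough $t < \delta$ we have $p \subseteq h_s(t \cup q)$. Any such $t$ in $K(\delta,s,q)$ is in $K(\delta,s,p)$.

(2) By (1) and the remark about inactive ordinals, any other member could be removed from $p$, contradicting its minimality.

(3) Clearly $s$ is not the least term. If $s$ is the successor of $r$, then
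$$
h_s(Y) \subseteq h_r(Y \cup \supp(w^b(r)))
$$
for all $Y$. So $(r,p \cup \supp(w^b(r)))$ bounds $\delta$, contradicting the minimality of $s$.

(4) Apply Lemma 3.2 to $H := h_s(\delta \cup p)$. Here $\bar b = b$, and $(\bar s,\pi[p])$ bounds $\delta$. Since $\bar s \le s$ and $\pi[p] \preceq p$, minimality gives $\bar s = s$ and $\pi[p] = p$. So $\pi[H] = H$, and $\pi$ is the identity. As $\bar s = s$, every term below $s$ is supported in $H$.
\end{proof}

\begin{proposition}
Let $a \subseteq \mu$. There is a coherent sequence in $L[a]$, with no thread in $V$, whose domain contains every limit ordinal $\delta < \mu$ which is singular in $L[a \cap \delta]$.
\end{proposition}

\begin{proof}
Let $\delta \in S$, and write $s := s_\delta$ and $p := p_\delta$. For $r < s$, let $\delta(r)$ be the least member of $K(\delta,r,p)$ above $\epsilon_\delta$, which exists by the minimality of $s$. The function $r \mapsto \delta(r)$ is nondecreasing. If $r \le s$ is a limit and $t = \sup_{r' < r} \delta(r')$, then
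\begin{equation}
h_r(t \cup p) = \bigcup_{r' < r} h_{r'}(\delta(r') \cup p).
\end{equation}
So $t = \delta(r)$ when $r < s$, and $t = \delta$ when $r = s$. Therefore
$$
C_\delta := \{ \delta(r) : r < s \}
$$
is club in $\delta$. The sequence $\langle C_\delta : \delta \in S \rangle$ is in $L[a]$.

To prove coherence, let $t \in \lim(C_\delta) \cap \delta$, and let $r$ be least with $\delta(r) = t$. Then $r$ is a limit and $t = \sup_{r' < r} \delta(r')$. Apply Lemma 3.2 to $H := h_r(t \cup p)$. Since $H \cap \delta = t$, the predicate $a \cap \delta$ collapses to $a \cap t$. So for all $r' \le r$ and finite $q \subseteq H$,
\begin{equation}
K(t,\overline{r'},\pi[q]) = K(\delta,r',q) \cap t.
\end{equation}
In particular, $K(t,\bar r,\pi[p])$ has supremum $\epsilon_\delta$. Hence $t \in S$ and $s_t \le \bar r$.

\bigskip

\emph{Claim 1:} $s_t = \bar r$. Otherwise $s_t = \pi(r')$ for some $r' < r$, and by Lemma 3.4(2), $p_t = \pi[q]$ for some $q \subseteq H$. By equation (1), for all large enough $r'' < r$ we have $r' \le r''$ and $q \subseteq h_{r''}(\delta(r'') \cup p)$. For these $r''$, $\delta(r'') \in K(\delta,r',q)$. By equation (2), $K(t,s_t,p_t)$ is unbounded in $t$, which is false.

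\bigskip

\emph{Claim 2:} $p_t = \pi[p']$, where $p'$ is the set of members of $p$ which are active for $r$. Replacing $p$ by $p'$ does not change $K(\delta,r',p)$ for any $r' \le r$, so $p_t \preceq \pi[p']$. By Lemma 3.4(2), $p_t = \pi[q]$ for some set $q \subseteq H$ of ordinals active for $r$. By Lemma 3.4(4) applied to $t$, $p' \subseteq h_r(t \cup q)$. By Lemma 3.4(1), $(s,q \cup (p \setminus p'))$ bounds $\delta$. The members of $p \setminus p'$ lie above $p' \cup q$, so the minimality of $p$ gives $p' \preceq q$. Hence $q = p'$.

\bigskip

By the claims and equation (2), $\epsilon_t = \epsilon_\delta$, and for every $r' < r$ we have $\overline{r'} < \bar r$ and $t(\overline{r'}) = \delta(r')$. Every term below $\bar r$ has the form $\overline{r'}$ for some $r' < r$. So $C_t = C_\delta \cap t$.

Finally, suppose that $D$ is a thread. Then $\epsilon_\delta$ has a constant value $\epsilon$ on $D$, and by thinning out $D$ we may assume that $|p_\delta|$ is constant. For $t < \delta$ in $D$, the map $\pi^{-1}$ above fixes $t$ pointwise, sends $p_t$ onto $p_\delta$, sends terms below $s_t$ to terms below $s_\delta$, and commutes with $w$.

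Each member of a hull is computed from finitely many generators by a finite recipe. A step of a recipe substitutes ordinals already obtained into a term of a given shape, applies $w$, and selects a member of the support by its position. There are countably many recipes. If a recipe yields $\xi < t$ from generators in $t \cup p_t$, then it yields $\xi$ from the corresponding generators in $t \cup p_\delta$. Hence for each $\beta < \mu$ the set
$$
A(\beta) := \bigcup \{ h^{a \cap \delta}_{s_\delta}(\beta \cup p_\delta) \cap \delta : \delta \in D, \ \delta > \beta \}
$$
has size less than $\mu$. Choose a limit ordinal $\beta \in (\epsilon,\mu)$ with $A(\beta') \subseteq \beta$ for all $\beta' < \beta$. Then $\beta \in K(\delta,s_\delta,p_\delta)$ for any $\delta \in D$ above $\beta$, contradicting that $\epsilon_\delta = \epsilon$.
\end{proof}

Given $a \subseteq \mu$ and a first order sentence $\chi$, a \emph{counterexample at $\delta$} is a constructible set $Y \subseteq \delta$ such that $(L_\delta,\in,a \cap \delta,Y) \models \neg \chi$.

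\begin{proposition}
Suppose that there is no counterexample at $\mu$. Then there is a coherent sequence in $L[a]$, with no thread in $V$, whose domain contains every $\delta \in (\nu,\mu)$ which is regular in $L[a \cap \delta]$ and at which there is a counterexample.
\end{proposition}

\begin{proof}
For a limit ordinal $\delta$ at which there is a counterexample, let $\eta$ be the least limit ordinal above $\delta$ such that $L_\eta$ contains one. Let $M_\delta := (L_\eta,\in,\delta,a \cap \delta)$, a structure with definable Skolem functions. Let $C_\delta$ be the set of limit ordinals $t < \delta$ such that the Skolem hull of $t$ in $M_\delta$ meets $\delta$ in $t$. The domain of our sequence consists of those $\delta$ for which $C_\delta$ is unbounded in $\delta$. Since $M_\delta \in L[a \cap \delta]$, the domain contains all of the required ordinals.

If $t \in C_\delta$, then by condensation and elementarity there is a counterexample at $t$, and the hull of $t$ collapses to $M_t$. So $C_t = C_\delta \cap t$, and the sequence is coherent. Also $M_t$ is the hull of $t$, and there is a unique elementary embedding of $M_t$ into $M_\delta$ which fixes $t$ pointwise.

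Along a thread these embeddings form a directed system. Its limit is well-founded because $\cf(\mu) > \omega$, and so it has the form $(L_\eta,\in,\mu,a)$. By elementarity it contains a counterexample at $\mu$, contrary to our assumption.
\end{proof}

\begin{proposition}
Suppose that $a \subseteq \mu$, $L[a]$ is correct, and some family is free over $L[a]$. Let $P \subseteq \mu$ and a club $C \subseteq \mu$ be in $L[a]$. Assume that $(L_\mu,\in,P,Y) \models \chi$ for every constructible $Y \subseteq \mu$. Then there is $\delta \in C$ which is regular in $L[a \cap \delta]$ such that $(L_\delta,\in,P \cap \delta,Y) \models \chi$ for every constructible $Y \subseteq \delta$.
\end{proposition}

\begin{proof}
Let $b$ code $a$, $P$, and $C$, so that $L[b] = L[a]$. Apply Proposition 3.5 to $b$. Apply Proposition 3.6 to $b$ and the sentence which says that $\chi$ holds of $P$ and $Y$ and that $C$ is unbounded. By Proposition 2.5, some limit ordinal $\delta \in (\nu,\mu)$ is in the domain of neither sequence. Then $\delta$ is regular in $L[b \cap \delta]$ and there is no counterexample at $\delta$. So $\delta$ is as required.
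\end{proof}

\sect{Indescribability}

Assume $\mathsf F(\mu)$ throughout this section. We apply it $\omega$ many times. An initial segment of a free family is again free, so the results above can be used inside the models $L[a \cap \delta]$ in which $\delta$ stays regular. This allows us to remove second order quantifiers one at a time.

\begin{notation}
Fix $a_0 \subseteq \mu$ such that $L[a_0]$ is correct and $L[a_0 \cap \omega_1]$ computes $\omega_1$ correctly. Given $a_k$, let $Z_k$ be free over $L[a_k]$, and let $a_{k+1}$ code $a_k$ and $Z_k$.

Let $C^*$ be the set of limit ordinals $\delta \in (\nu,\mu]$ such that every ordinal below $\delta$ has size at most $\nu$ in $L[a_0 \cap \delta]$. Let $B_k$ be the set of $\delta \in C^*$ which are regular in $L[a_k \cap \delta]$ and belong to $\lim(Z_i)$ for all $i < k$.
\end{notation}

Note that $\mu \in B_{k+1} \subseteq B_k$, and that $B_k \cap \delta \in L[a_k \cap \delta]$ for every limit ordinal $\delta \le \mu$. If $\delta \in B_k$, then $\delta = \nu^+$ in $L[a_i \cap \delta]$ for all $i \le k$. Also $C^* \cap \delta$ is then club in $\delta$, since by condensation every bounded subset of $\delta$ in $L[a_0 \cap \delta]$ lies in $L[a_0 \cap \gamma]$ for some $\gamma < \delta$.

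\begin{lemma}
Let $\delta \in B_{k+1}$.
\begin{enumerate}
\item Every club subset of $\delta$ in $L[a_k \cap \delta]$ contains a final segment of $B_{k+1} \cap \delta$.
\item Suppose that $P \subseteq \delta$ is in $L[a_k \cap \delta]$ and $(L_\delta,\in,P,Y) \models \chi$ for all constructible $Y \subseteq \delta$. Then for unboundedly many $\gamma \in B_k \cap \delta$, $(L_\gamma,\in,P \cap \gamma,Y) \models \chi$ for all constructible $Y \subseteq \gamma$.
\end{enumerate}
In particular, $B_k \cap \delta$ is unbounded in $\delta$.
\end{lemma}

\begin{proof}
Work in $N := L[a_{k+1} \cap \delta]$. There $\delta = \nu^+$, and $L[a_k \cap \delta]$ is a correct inner model. The family $Z_k \cap [\delta]^2$ is unbounded in $\delta$. It meets every separated set in $L[a_k \cap \delta]$ in a set which is countable in $V$, and hence countable in $N$, because $\omega_1^N = \omega_1$. So in $N$ it is free over $L[a_k \cap \delta]$.

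Statement (1) now follows from Lemma 2.2. For (2), apply Proposition 3.7 to final segments of the club $C^* \cap \delta \cap \bigcap_{i < k} \lim(Z_i)$, which belongs to $L[a_k \cap \delta]$.
\end{proof}

Let $\Phi$ be a second order formula and $Y$ a tuple of constructible sets of ordinals. We say that $\Phi(Y)$ \emph{holds at $\gamma$} if $(L_\gamma,\in,Y \cap \gamma) \models \Phi$, where the second order quantifiers range over the constructible subsets of $\gamma$.

\begin{lemma}
Let $\Phi$ be a $\Pi^1_n$ formula, $\delta \in B_{n+2}$, and $Y$ a tuple of constructible subsets of $\delta$.
\begin{enumerate}
\item If $\Phi(Y)$ holds at $\delta$, then it holds at unboundedly many members of $B_{n+1} \cap \delta$.
\item If $\Phi(Y)$ fails at $\delta$, then it fails at all sufficiently large members of $B_{n+1} \cap \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof is by induction on $n$. Let $n = 0$. Since $\delta$ is regular in $L$, there is a constructible club of ordinals at which $\Phi(Y)$ has the same truth value as at $\delta$. By Lemma 4.2, this club contains a final segment of $B_1 \cap \delta$, and $B_1 \cap \delta$ is unbounded in $\delta$.

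Assume the lemma for $n$. Let $\delta \in B_{n+3}$, and let $\Phi(Y)$ be $\forall Y' \neg \Psi(Y,Y')$, where $\Psi$ is $\Pi^1_n$. For $\gamma \le \delta$ in $B_{n+2}$ and constructible $Y' \subseteq \gamma$, define
$$
A(\gamma,Y') := \{ \beta \in B_{n+1} \cap \gamma : \Psi(Y,Y') \textrm{ holds at } \beta \}.
$$
By the inductive hypothesis,
\begin{equation}
\Psi(Y,Y') \textrm{ holds at } \gamma \iff A(\gamma,Y') \textrm{ is unbounded in } \gamma.
\end{equation}
As $\gamma$ is a cardinal in $L$, every constructible bounded subset of $\gamma$ is in $L_\gamma$. So there is a first order sentence $\chi$, independent of $\gamma$, which holds in
$$
(L_\gamma,\in,Y \cap \gamma,B_{n+1} \cap \gamma,Y')
$$
iff $A(\gamma,Y')$ is bounded in $\gamma$. Therefore $\Phi(Y)$ holds at $\gamma$ iff this structure satisfies $\chi$ for all constructible $Y' \subseteq \gamma$.

Statement (1) follows by applying Lemma 4.2(2) with $k = n+2$, letting $P$ code $Y$ and $B_{n+1} \cap \delta$.

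For (2), fix $Y'$ such that $\Psi(Y,Y')$ holds at $\delta$. Then $A(\delta,Y')$ is unbounded in $\delta$ and belongs to $L[a_{n+1} \cap \delta]$. By Lemma 4.2(1) with $k = n+1$, all sufficiently large $\gamma \in B_{n+2} \cap \delta$ are limit points of $A(\delta,Y')$. By equation (3), $\Psi(Y,Y')$ holds at these $\gamma$, and so $\Phi(Y)$ fails at them.
\end{proof}

\begin{thm}
If $\mathsf F(\mu)$ holds, then $\mu$ is $\Pi^1_n$-indescribable in $L$ for every $n < \omega$.
\end{thm}

\begin{proof}
Every $\delta \in B_1$ is regular in $L$, and by Lemma 4.2 is a limit of regular cardinals of $L$. So $\delta$ is inaccessible in $L$. Hence $L_\delta = V_\delta^L$, and the canonical bijection between $\delta$ and $L_\delta$ translates subsets of $L_\delta$ into subsets of $\delta$, uniformly in $\delta$. Now apply Lemma 4.3(1) with $\delta = \mu$.
\end{proof}

Theorem A follows from Proposition 1.5, Corollary 2.6, and Theorem 4.4. Theorem B follows in the same way from Corollary 1.7.

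\part{A single isomorphism}

\sect{Adding a fast function}

For the rest of the paper, $\kappa$ is weakly compact in $V$, and $G$ is generic for the L\'evy collapse $\mathbb C := \mathrm{Col}(\omega_1,<\!\kappa)$. For $c \in \mathbb C$, we write $c \res \beta$ for the part of $c$ which concerns ordinals below $\beta$. We will add to $V[G]$ a function which plays the role of $h$ in $(**)$ for all sets of $V[G]$ at once.

\begin{definition}
A \emph{rank function} is a countable-to-one function $e : \gamma \to \omega_1$, where $\gamma < \kappa$. Let $x$ be a regressive partial function on $\kappa$ and $d \subseteq \kappa$. We say that $e$ \emph{separates $x$ outside $d$} if $e$ is injective on $(\dom(x) \cap \gamma) \setminus d$, and $e(x(\beta)) < e(\beta)$ for all $\beta$ in this set.
\end{definition}

\begin{definition}
In $V[G]$, let $\p$ be the poset of triples $(x,N,F)$ satisfying:
\begin{enumerate}
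\item $x$ is a regressive function whose domain is a countable set of ordinals below $\kappa$ which are inaccessible in $V$;
\item $N \in V$ is a subset of $\kappa \setminus \dom(x)$, and in $V$, $N \cap \beta$ is nonstationary in $\beta$ for all $\beta \in \dom(x) \cup \{ \kappa \}$;
\item $F$ is a countable set of pairs $(e,d)$, where $e$ is a rank function, $d \subseteq \kappa$ is countable, and $e$ separates $x$ outside $d$.
\end{enumerate}
The order is reverse inclusion in each coordinate.
\end{definition}

The side conditions are the models $V_\beta$ for $\beta \in \dom(x)$, together with the set $N$ of heights which later models must avoid.

\begin{lemma}
The poset $\p$ is $\omega_1$-closed and $\kappa^+$-c.c. It adds a regressive partial function $x^*$ from $\kappa$ onto $\kappa$ such that every rank function in $V[G]$ separates $x^*$ outside some countable set.
\end{lemma}

\begin{proof}
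Since $\mathbb C$ adds no countable sequences, the coordinatewise union of a descending $\omega$-sequence is a condition. Conditions with the same first coordinate are compatible, and there are only $\kappa$ many first coordinates.

Let $(x,N,F)$ be a condition and $\alpha < \kappa$. Fix a club in $V$ disjoint from $N$. As $\kappa$ is Mahlo in $V$, this club has a $V$-inaccessible limit point $\beta$ above $\alpha$, $\dom(x)$, and the domains of the functions in $F$. We can extend $x$ by sending $\beta$ to $\alpha$. Also, for any rank function $e$ we can add $(e,\dom(x))$ to $F$. So the union $x^*$ of the first coordinates in a generic filter is as required.
\end{proof}

\begin{proposition}
The poset $\p$ preserves $\kappa$.
\end{proposition}

\begin{proof}
Work in $V$. Since $\mathbb C$ is $\omega_1$-closed and $\kappa$-c.c., the iteration $\mathbb C * \dot \p$ is equivalent to the following poset $\q$, ordered by reverse inclusion in each coordinate. Its conditions are tuples $(c,x,N,F)$, where $F \in V_\kappa$ is a countable set of pairs $(\dot e,d)$ and $c$ forces that $(x,N,F)$ names a condition of $\dot \p$. This poset is $\kappa^+$-c.c.

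Let $p = (c_p,x_p,N_p,F_p)$ be in $\q$, and let $\dot f$ be a name for a function from $\omega_1$ to $\kappa$. We will find an extension of $p$ which bounds $\dot f$. For $\xi < \omega_1$, let $\langle r_{\xi,i} : i < \kappa \rangle$ list a maximal antichain of conditions deciding $\dot f(\xi)$, and let $N_{\xi,i}$ be the third coordinate of $r_{\xi,i}$. Let $D \subseteq V_\kappa$ be the set of tuples $(\xi,i,c,x,F)$ such that $(c,x,N_{\xi,i},F)$ is a condition below $r_{\xi,i}$.

Let $Y$ be the set of triples $(\xi,\bar c,\bar x) \in V_\kappa$ with the following property:
\begin{itemize}
\item[$(\ddagger)$] for every club $C \subseteq \kappa$ there is $(\xi,i,c,x,F) \in D$ such that $\bar c \subseteq c$, $\bar x \subseteq x$, and $\dom(x) \setminus \dom(\bar x) \subseteq C$.
\end{itemize}
The assertion that every member of $Y$ satisfies $(\ddagger)$ is $\Pi^1_1$ over $(V_\kappa,\in,D,Y)$. Fix a large regular $\theta$. By weak compactness, there are an inaccessible $\delta < \kappa$ to which this assertion reflects, and a model $Q \prec H(\theta)$ of size $\delta$ containing all of the above objects, such that $Q \cap V_\kappa = V_\delta$.

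Let $C_Q$ be the intersection of the club subsets of $\kappa$ which are in $Q$. Each member of $C_Q$, and in particular $\delta$, is a limit point of every club in $Q$. So
$$
q_0 := (c_p, \ x_p \cup \{ (\delta,0) \}, \ N_p \cup (\kappa \setminus (\delta \cup C_Q)), \ F_p)
$$
is a condition below $p$. We claim that $q_0$ forces that $\dot f$ maps into $\delta$.

Let $q = (c,x,N,F) \le q_0$ and $\xi < \omega_1$. It suffices to show that $q$ is compatible with $r_{\xi,j}$ for some $j < \delta$, since the value decided by that condition is in $Q$. We may assume that $q \le r_{\xi,i}$ for some $i$. Let $\bar c := c \res \delta$ and $\bar x := x \res \delta$, which are in $V_\delta$.

Then $(\xi,\bar c,\bar x) \in Y$. For otherwise some club in $Q$ witnesses the failure of $(\ddagger)$. This is impossible, because $(\xi,i,c,x,F) \in D$ and $\dom(x) \setminus \delta \subseteq C_Q$.

Fix a continuous increasing chain $\langle M_\beta : \beta < \delta \rangle$ of elementary substructures of $H(\theta)$ of size less than $\delta$, with $q, \mathbb C \in M_0$ and $V_\beta \cup {}^\omega M_\beta \subseteq M_{\beta+1}$. Since $\delta \in \dom(x)$, the set $N \cap \delta$ is nonstationary in $\delta$. So we can fix a club $C \subseteq \delta$ such that each $\beta \in C$ lies above $\dom(\bar x)$, satisfies $M_\beta \cap \delta = \beta$, and is a limit point of a fixed club of $\delta$ disjoint from $N$.

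By the choice of $\delta$, there is $(\xi,j,c',x',F') \in D \cap V_\delta$ such that $\bar c \subseteq c'$, $\bar x \subseteq x'$, and
$$
R := \dom(x') \setminus \dom(\bar x) \subseteq C.
$$
Each $\beta \in R$ is inaccessible, so $M_\beta$ contains $V_\beta$ as a subset and is closed under countable sequences.

By recursion on $\beta \in R$, choose $c_\beta \in \mathbb C \cap M_\beta$ satisfying:
\begin{enumerate}
\item[(a)] $c_\beta$ extends $c$, $c' \res \beta$, and $c_{\beta'}$ for all $\beta' \in R \cap \beta$;
\item[(b)] for all $(\dot e,d) \in F$ and all $\zeta \in \{ x'(\beta) \} \cup \dom(x) \cup (R \cap \beta)$, $c_\beta$ decides the countable set $\{ \eta : \dot e(\eta) \le \dot e(\zeta) \}$, which we take to be empty if $\zeta \notin \dom(\dot e)$.
\end{enumerate}
To see that this is possible, note that for $\beta' \in R \cap \beta$, the condition $c_{\beta'} \res \delta$ concerns only ordinals below $\beta'$ and extends $c' \res \beta'$. Also $c \res \delta \subseteq c'$. So the conditions listed in (a) have a common extension, namely their union, which is in $M_\beta$. All of the parameters in (b) are in $M_\beta$, so $c_\beta$ exists by elementarity.

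The sets decided in (b) are countable members of $M_\beta$, and hence do not contain $\beta$. So $c_\beta$ forces that $\dot e(\zeta) < \dot e(\beta)$ whenever both sides are defined.

Let $c^* := c \cup c' \cup \bigcup_{\beta \in R} c_\beta$, which is in $\mathbb C$. We check that
$$
(c^*, \ x \cup x', \ N \cup N_{\xi,j}, \ F \cup F')
$$
is a condition. Requirement (1) of Definition 5.2 is clear. For (2), the set $N$ causes no problem at members of $R$ by the choice of $C$. The set $N_{\xi,j}$ causes no problem at members of $\dom(x) \setminus \delta$, because it is disjoint from a club in $Q$ and these ordinals are in $C_Q$. The remaining instances of (2) hold in one of the two given conditions.

For (3), the functions named in $F'$ have domains below $\delta$, where $x \cup x'$ agrees with $x'$. Each pair in $F$ separates $x$ as required, and the inequalities forced by the conditions $c_\beta$ handle the new points $\beta \in R$. Thus we have a common extension of $q$ and $r_{\xi,j}$.
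\end{proof}

\sect{Adding the isomorphism}

We now complete the proof of Theorem C. Let $V_1 := V[G]$, so that $\kappa = \omega_2$ in $V_1$. Let $V_2$ be an extension of $V_1$ by a c.c.c.\ poset which forces $\MA_{\omega_2}$. Let $V_3$ be an extension of $V_2$ by the poset $\p$ of $V_1$.

By Easton's lemma, the c.c.c.\ poset remains c.c.c.\ after forcing with $\p$ over $V_1$, and $\p$ adds no reals over $V_2$. So by Lemma 5.3 and Proposition 5.4, the models $V_2$ and $V_3$ have the same cardinals and the same reals.

\begin{lemma}
Every rank function in $V_2$ separates $x^*$ outside some countable set.
\end{lemma}

\begin{proof}
Work in $V_1$, and let $\dot e$ be a name in the c.c.c.\ poset for a rank function on $\gamma$. For $i < \omega_1$, let $W_i$ be the set of $\eta < \gamma$ such that some condition forces $\dot e(\eta) < i$. By the chain condition, each $W_i$ is countable, and there is a club of $i$ such that $\dot e^{-1}[i] = W_i$ is forced. Let $e'(\eta)$ be the least $i$ in this club with $\eta \in W_i$. Then $e'$ is a rank function in $V_1$, and $e'(\eta) < e'(\zeta)$ implies that $\dot e(\eta) < \dot e(\zeta)$ is forced. Now apply Lemma 5.3 to $e'$.
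\end{proof}

\begin{proposition}
Let $A$ and $B$ be $\omega_2$-dense sets in $V_2$. Then in $V_3$ there is a c.c.c.\ poset which makes them isomorphic.
\end{proposition}

\begin{proof}
In $V_2$, let $\vec z = \langle z_\alpha : \alpha < \kappa \rangle$ enumerate the disjoint union of $A$ and $B$ without repetition. Also choose a sequence $\vec T = \langle T_\beta : \beta < \kappa \rangle$ of pairwise disjoint countable subsets of this union, each of which is dense in both $A$ and $B$.

In $V_3$, let $g(\alpha)$ be the least $\beta$ with $x^*(\beta) = \alpha$. An \emph{edge} is a pair $(z_\alpha,w)$, where $w \in T_{g(\alpha)}$, and one of the two points is from $A$ and the other from $B$. Each point belongs to only countably many edges. Our poset consists of the finite sets of pairwise disjoint edges which determine an increasing partial function from $A$ to $B$. Since each $T_\beta$ is dense, every point can be added to a condition. So a generic filter gives an isomorphism.

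Consider $\omega_1$ many conditions. We may assume that they form a $\Delta$-system, and that the edges outside the root are pairwise disjoint. Represent each condition by the tuple $(u_0,w_0,\ldots,u_{n-1},w_{n-1}) \in \mathbb R^{2n}$ which lists its edges outside the root. By separating points with rational intervals and thinning out, we may assume that two of the conditions are compatible whenever
\begin{equation}
(u_k - u_k')(w_k - w_k') > 0 \ \textrm{ for all } k < n.
\end{equation}
Let $K$ be the closure of the set of these tuples. Since (4) is an open requirement, it suffices to find two members of $K$ which satisfy it.

The set $K$ is coded by a real, so $K \in V_2$. Fix $\gamma < \kappa$ above $g(\alpha)$ for every $\alpha$ such that $z_\alpha$ begins an edge in one of our conditions. In $V_2$, choose a continuous $\in$-chain $\langle N_i : i < \omega_1 \rangle$ of countable elementary substructures of a large $H(\theta)$ containing $K$, $\gamma$, $\vec z$, and $\vec T$. For $\eta < \gamma$, let $e(\eta)$ be the least $i$ with $\eta \in N_{i+1}$. This is a rank function in $V_2$, so by Lemma 6.1 it separates $x^*$ outside some countable set $d$.

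Fix one of our tuples $\vec t = (u_0,w_0,\ldots,u_{n-1},w_{n-1})$, with $u_k = z_{\alpha_k}$, such that $\alpha_k \notin N_0$ and $g(\alpha_k) \notin d$ for all $k$. After permuting the coordinates, we may assume that $e(g(\alpha_k))$ is strictly increasing in $k$. Let $M_k := N_{e(g(\alpha_k))}$. As $e(\alpha_j) < e(g(\alpha_j))$ for all $j$,
$$
N_0, u_0, w_0, \ldots, u_{k-1}, w_{k-1}, u_k \in M_k.
$$
On the other hand $w_k \notin M_k$, since $g(\alpha_k) \notin M_k$ and $g(\alpha_k)$ is definable from $w_k$ and $\vec T$.

Given rationals $q_k,\ldots,q_{n-1}$, we define by downward recursion what it means for a finite subset of $\mathbb R^{2n}$ to be a \emph{$k$-bush}. An $n$-bush is a singleton. For $k < n$, a $k$-bush is a union of two $(k+1)$-bushes, all of whose members agree on the coordinates up to and including $u_k$, such that $w_k < q_k$ on one of them and $w_k > q_k$ on the other.

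Let $K'$ be the set of members of $K$ none of whose $u$-coordinates is in $N_0$. We show by downward induction on $k$ that, for suitable rationals, there is a $k$-bush in $K'$ containing $\vec t$. This is trivial for $k = n$. Assume that it holds for $k+1$, with rationals $q_{k+1},\ldots,q_{n-1}$. Consider the set of reals $w$ such that some $(k+1)$-bush in $K'$, with these rationals, consists of tuples beginning with $u_0,w_0,\ldots,u_k,w$. This set is in $M_k$ and contains $w_k$, which is not in $M_k$. So it has a second member $w$. Choose $q_k$ strictly between $w$ and $w_k$, and take the union of the two bushes.

Thus there is a $0$-bush $S \subseteq K'$. By elementarity, there is a $0$-bush $S' \subseteq K$ in $N_0$ with the same rationals. Every $u$-coordinate occurring in $S'$ is in $N_0$, and so differs from those occurring in $S$. Now descend through $S$ and $S'$ simultaneously. At step $k$, the two current $k$-bushes have constant and distinct values of $u_k$. Pass to the half with $w_k < q_k$ in the bush with the smaller value, and to the half with $w_k > q_k$ in the other. After $n$ steps we have two members of $K$ which satisfy (4).
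\end{proof}

\begin{proof}[Proof of Theorem C]
If there is a weakly compact cardinal, then the model $V_2$ satisfies (2) by Proposition 6.2. Clearly (2) implies (3).

Assume (3). Choose $a \subseteq \omega_2$ such that $L[a]$ is correct, where $\nu = \omega_1$, and let $X$ be given by Lemma 1.6. In an extension as described in (3), there is a family which is free over $L[a]$. Apply Proposition 3.7 in that extension. It shows first that $\omega_2$ is a limit of regular cardinals of $L$, and hence is inaccessible in $L$. Taking $C$ to be the club of limit cardinals of $L$ below $\omega_2$, it then shows that every $\Pi^1_1$ statement true at $\omega_2$ in $L$ reflects to an inaccessible cardinal of $L$. So $\omega_2$ is weakly compact in $L$.
\end{proof}

\end{document}
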